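\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On the conjecture of Tu, Zeng, Li, and Helleseth: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the known characterization of the permutation trinomials $x+\alpha x^{q(q-1)+1}+\beta x^{2(q-1)+1}$ of $\F_{q^2}$, with $q$ even and $\alpha\beta\neq0$. It uses only quadratic equations and the pigeonhole principle, and it covers both implications for every even $q$.
\end{abstract}

\section{Introduction}

Let $q=2^m$, $m\geq1$, and let $\Tr:\F_q\to\F_2$ be the absolute trace. A polynomial over a finite field is called a \emph{permutation polynomial} (PP) when it takes every value of that field exactly once. Much attention has been given to PPs with few terms; see the survey \cite{Hou2015}.

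This note concerns the trinomials
\begin{equation}\label{eq:f}
f_{\alpha,\beta}(x)=x+\alpha x^{q(q-1)+1}+\beta x^{2(q-1)+1},\qquad \alpha,\beta\in\F_{q^2}^*.
\end{equation}
Tu, Zeng, Li, and Helleseth \cite{TZLH} showed that $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ under either of the conditions
\begin{enumerate}
\item $\beta=\alpha^{q-1}$ and $\Tr\left(1+\frac{1}{\alpha^{q+1}}\right)=0$;
\item $\beta(1+\alpha^{q+1}+\beta^{q+1})+\alpha^{2q}=0$, $\beta^{q+1}\neq1$, and $\Tr\left(\frac{\beta^{q+1}}{\alpha^{q+1}}\right)=0$,
\end{enumerate}
and they predicted the converse.

\begin{conjecture}\label{conj}
Every PP of $\F_{q^2}$ of the form \eqref{eq:f} satisfies Condition 1 or Condition 2.
\end{conjecture}

Bartoli \cite{Bartoli} proved this for $q\geq8$ by combining the Hasse--Weil bound with a computer-assisted study of the factorizations of a quartic curve. Hou \cite{Hou2019} then proved both implications together. He started from a trace criterion for a cubic to have exactly one root, and again used the Hasse--Weil bound and computer algebra. The result is also a special case of a much more general theorem of Ding and Zieve \cite[Theorem 1.3]{DZ2}, obtained through an analysis of ramification; see also Li and Tang \cite{LT}. These last two papers use the classification of permutation rational functions of degree three, proofs of which are in \cite{FM,Hou2021,DZ1}.

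Like the earlier proofs, ours begins with the reduction of \cite{PL,Zieve} to the group $\mu_{q+1}$ of $(q+1)$-th roots of unity, which we recall. Put
$$g_{\alpha,\beta}(x)=\frac{M(x)}{D(x)},\qquad M(x)=\alpha^qx^3+x^2+\beta^q,\qquad D(x)=\beta x^3+x+\alpha,$$
so that $M(x)=x^3D(x)^q$ on $\mu_{q+1}$. The map $z\mapsto x=z^{q-1}$ identifies $\F_{q^2}^*/\F_q^*$ with $\mu_{q+1}$. We have $f_{\alpha,\beta}(z)=zD(x)/x$, and if this is nonzero then its $(q-1)$-th power is $g_{\alpha,\beta}(x)$. Since $f_{\alpha,\beta}(cz)=cf_{\alpha,\beta}(z)$ for $c\in\F_q$, we obtain the following.

\begin{lemma}\label{lem:reduction}
The trinomial $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ if and only if $D$ has no root in $\mu_{q+1}$ and $g_{\alpha,\beta}$ is injective on $\mu_{q+1}$.
\end{lemma}

We study the equation $g_{\alpha,\beta}(x)=g_{\alpha,\beta}(y)$, as in \cite{Bartoli}, and we express the permutation property by a trace condition, as in \cite{Hou2019}. The new step is Lemma \ref{lem:identity}, which replaces the function under the trace by one that is constant or at most two-to-one on $\mu_{q+1}$. There are $q+1$ points in $\mu_{q+1}$ and only $q/2$ elements of trace zero, so for a PP this function must be constant. This count takes the place of the Hasse--Weil bound and of the classification in degree three. No machine computation is needed, and neither small fields nor common factors of $M$ and $D$ call for a separate treatment.

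Section \ref{sec:fibres} determines when $f_{\alpha,\beta}$ is a PP. Section \ref{sec:proof} matches the answer with Conditions 1 and 2.

\section{Investigation of the fibres of $g_{\alpha,\beta}$}\label{sec:fibres}

For $z\in\F_{q^2}$ write $\bar z=z^q$, $T(z)=z+\bar z$, and $N(z)=z\bar z$. Then $T$ is $\F_q$-linear with kernel $\F_q$, and
$$T(\bar z)=T(z),\qquad T(z)^2=T(z^2),\qquad N(z+w)=N(z)+T(z\bar w)+N(w).$$
Fix $\alpha,\beta\in\F_{q^2}^*$ and set
$$n=N(\alpha),\qquad s=N(\alpha)+N(\beta),\qquad e=s+1,\qquad \delta=\beta e+\bar\alpha^2.$$
Here $n,s,e\in\F_q$. Since $\alpha\neq0$, the equality $\delta=0$ forces $e\neq0$.

\begin{proposition}\label{prop:main}
The trinomial $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ if and only if $\delta=0$ and $\Tr(s/e)=0$.
\end{proposition}

The proof occupies the rest of the section. It involves three functions of $y\in\mu_{q+1}$, the last two with values in $\F_q$:
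$$A(y)=\beta y+\bar\alpha+s\bar y,\qquad B(y)=e+T(\bar\alpha y),\qquad W(y)=e+T(\beta y^2).$$
The conditions of \cite{DZ2} specialize to those in Proposition \ref{prop:main}, and the polynomials $U$ and $V^2$ of \cite[Section 3]{DZ2} specialize to $yB(y)$ and $y^2W(y)$. We use no result from that paper.

\subsection{A trace criterion}

The first lemma is well known; see for instance \cite[Section 2]{DZ2}.

\begin{lemma}\label{lem:quadratic}
Let $u\in\F_{q^2}$ and $v\in\F_q$ be not both zero. The number of $x\in\mu_{q+1}$ with $T(ux)=v$ is one if $v=0$. If $v\neq0$, it is zero or two according as $\Tr(N(u)/v^2)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
The case $u=0$ is clear. For $v=0$ the equation is $x^2=\bar u/u$, and squaring permutes $\mu_{q+1}$. For $uv\neq0$ put $z=ux/v$. The conditions on $x$ become $T(z)=1$ and $N(z)=N(u)/v^2$. They say that $z$ is a root of $Z^2+Z+N(u)/v^2$ outside $\F_q$, and this polynomial is irreducible over $\F_q$ exactly when $\Tr(N(u)/v^2)=1$.
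\end{proof}

\begin{lemma}\label{lem:criterion}
The trinomial $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ if and only if every $y\in\mu_{q+1}$ satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $B(y)\neq0$ and $\Tr\bigl(N(A(y))/B(y)^2\bigr)=0$;
\item[\rm(b)] $B(y)=W(y)=0$ and $A(y)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For distinct $x,y\in\mu_{q+1}$ we have
\begin{align*}
&\frac{M(x)D(y)+M(y)D(x)}{x+y}\\
&\qquad=\beta x^2y^2+\bar\alpha xy(x+y)+s(x^2+y^2)+exy+\alpha(x+y)+\bar\beta\\
&\qquad=xy\bigl(T(A(y)x)+B(y)\bigr).
\end{align*}
If $D(y)=0$, then $M(y)=0$ and this expression vanishes for every $x\ne y$. So, by Lemma \ref{lem:reduction}, $f_{\alpha,\beta}$ is a PP if and only if for each $y\in\mu_{q+1}$ the set
$$\{x\in\mu_{q+1}: T(A(y)x)=B(y)\}$$
is empty or equal to $\{y\}$. By Lemma \ref{lem:quadratic} and the equality $T(A(y)y)+B(y)=W(y)$, these two alternatives are (a) and (b).
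\end{proof}

\subsection{Simplification of the trace}

Define $\varepsilon,\rho\in\F_q$ by
$$\varepsilon=es+n=s^2+N(\beta),\qquad \rho=e\varepsilon+T(\alpha^2\beta).$$
The definitions give
\begin{align}
eA(y)+\bar\alpha B(y)&=\delta y+\varepsilon\bar y,\label{eq:linear}\\
N(\delta)+\varepsilon^2&=e^2N(\beta)+eT(\alpha^2\beta)+e^2s^2=e\rho.\label{eq:norm}
\end{align}
If $\delta=0$, then $\alpha^2\beta=n^2/e$ lies in $\F_q$. Hence
\begin{equation}\label{eq:delta}
\delta=0\quad\Longrightarrow\quad\rho=e\varepsilon.
\end{equation}

\begin{lemma}\label{lem:identity}
If $y\in\mu_{q+1}$ and $eB(y)\neq0$, then
$$\Tr\left(\frac{N(A(y))}{B(y)^2}\right)=\Tr\left(\frac{n+\rho W(y)/B(y)^2}{e^2}\right).$$
\end{lemma}

\begin{proof}
We omit the argument $y$ from $A$, $B$, $W$. Let $L=T(\alpha A)=T((\alpha\beta+\bar\alpha s)y)$. Taking norms in \eqref{eq:linear} and using \eqref{eq:norm}, we get
$$e^2N(A)+eBL+nB^2=e\rho+T(\delta\varepsilon y^2).$$
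Add $L^2$ to both sides. Since
$$\delta\varepsilon+(\alpha\beta+\bar\alpha s)^2=\beta e\varepsilon+\bar\alpha^2N(\beta)+\alpha^2\beta^2=\beta\rho,$$
the result is
$$e^2N(A)+(L^2+eBL)+nB^2=\rho W.$$
Now divide by $e^2B^2$ and use $\Tr(t^2+t)=0$ for $t=L/(eB)\in\F_q$.
\end{proof}

\subsection{Necessity in Proposition \ref{prop:main}}

Let $f_{\alpha,\beta}$ be a PP.

Suppose first that $e=0$. By Lemma \ref{lem:quadratic}, $B$ has a zero $y\in\mu_{q+1}$, and (b) must hold there. From $B(y)=W(y)=0$ we see that $\bar\alpha y$ and $\beta y^2$ lie in $\F_q$, so their squares equal their norms. Then
$$(yA(y))^2=(\beta y^2+\bar\alpha y+1)^2=N(\beta)+n+1=e=0,$$
which contradicts (b). Thus $e\neq0$.

The set
$$\Lambda=\{\lambda\in\F_q:\Tr((n+\lambda)/e^2)=0\}$$
has $q/2$ elements. For every $y\in\mu_{q+1}$ there is $\lambda\in\Lambda$ with
$$\rho W(y)=\lambda B(y)^2.$$
Indeed, in case (a) this follows from Lemma \ref{lem:identity}, and in case (b) any $\lambda$ will do. As $q+1>2|\Lambda|$, some $\lambda\in\Lambda$ serves three distinct values of $y$. Their squares are three distinct solutions $x\in\mu_{q+1}$ of
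$$T\bigl((\rho\beta+\lambda\bar\alpha^2)x\bigr)=\rho e+\lambda e^2.$$
By Lemma \ref{lem:quadratic}, both $\rho e+\lambda e^2$ and $\rho\beta+\lambda\bar\alpha^2$ vanish. Therefore $\lambda=\rho/e$, and
\begin{equation}\label{eq:count}
\rho/e\in\Lambda,\qquad \rho\delta=0.
\end{equation}

Suppose that $\delta\neq0$. Then \eqref{eq:count} gives $\rho=0$ and $\Tr(n/e^2)=0$. By \eqref{eq:norm} we have $\varepsilon^2=N(\delta)\neq0$, so $x=\delta/\varepsilon$ lies in $\mu_{q+1}$. Using $\rho=0$ once more,
$$T(\alpha^2x)=eT(\alpha^2\beta)/\varepsilon=e^2.$$
Lemma \ref{lem:quadratic} now yields $1=\Tr(n^2/e^4)=\Tr(n/e^2)$, a contradiction.

Hence $\delta=0$. By \eqref{eq:delta} and \eqref{eq:count} we have $\varepsilon\in\Lambda$. Since $n+\varepsilon=es$, this says that $\Tr(s/e)=0$.

\subsection{Sufficiency in Proposition \ref{prop:main}}

Let $\delta=0$ and $\Tr(s/e)=0$, and take $y\in\mu_{q+1}$. Then $e\neq0$ and
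$$B(y)^2+eW(y)=T(\delta y^2)=0.$$

If $B(y)\neq0$, then $\rho W(y)/B(y)^2=\varepsilon$ by \eqref{eq:delta}. The trace in Lemma \ref{lem:identity} is then $\Tr(s/e)=0$, so (a) holds.

If $B(y)=0$, then $W(y)=0$. Also $T(\bar\alpha y)=e$, so Lemma \ref{lem:quadratic} gives $\Tr(n/e^2)=1\neq\Tr(s/e)$. Hence $n\neq es$, that is, $\varepsilon\neq0$. By \eqref{eq:linear} we have $eA(y)=\varepsilon\bar y\neq0$, so (b) holds.

By Lemma \ref{lem:criterion}, $f_{\alpha,\beta}$ is a PP, and Proposition \ref{prop:main} is proved.\qed

\section{Proof of Conjecture \ref{conj}}\label{sec:proof}

It remains to rewrite Proposition \ref{prop:main} according to whether or not $\beta$ has norm one.

\begin{theorem}
Let $q=2^m$ with $m\geq1$, and let $\alpha,\beta\in\F_{q^2}^*$. Then $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ if and only if one of the following holds:
\begin{enumerate}
\item $\beta=\alpha^{q-1}$ and $\Tr\left(1+\frac{1}{\alpha^{q+1}}\right)=0$;
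\item $\beta(1+\alpha^{q+1}+\beta^{q+1})+\alpha^{2q}=0$, $\beta^{q+1}\neq1$, and $\Tr\left(\frac{\beta^{q+1}}{\alpha^{q+1}}\right)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $N(\beta)=1$, which excludes Condition 2. Then $e=n$. So $\delta=0$ means $\beta=\bar\alpha^2/n=\alpha^{q-1}$, and $s/e=1+1/n$. Thus the criterion of Proposition \ref{prop:main} is Condition 1.

Suppose that $N(\beta)\neq1$, which excludes Condition 1. Both Proposition \ref{prop:main} and Condition 2 require $\delta=0$, so we may assume it. By \eqref{eq:norm} and \eqref{eq:delta},
$$0=\varepsilon(\varepsilon+e^2)=\varepsilon\,(N(\beta)+1).$$
Hence $\varepsilon=0$, that is, $es=n$. Taking norms in $\beta e=\bar\alpha^2$ gives $N(\beta)e^2=n^2$. Therefore $s/e=n/e^2=N(\beta)/n$, and the criterion of Proposition \ref{prop:main} is Condition 2.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bartoli} D. Bartoli, On a conjecture about a class of permutation trinomials, Finite Fields Appl. {\bf 52} (2018), 30--50; arXiv:1712.10017.

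\bibitem{DZ1} Z. Ding, M.E. Zieve, Low-degree permutation rational functions over finite fields, Acta Arith. {\bf 202} (2022), 253--280.

\bibitem{DZ2} Z. Ding, M.E. Zieve, Determination of a class of permutation quadrinomials, Proc. London Math. Soc. {\bf 127} (2023), 221--260; numbering as in arXiv:2203.04216.

\bibitem{FM} A. Ferraguti, G. Micheli, Full classification of permutation rational functions and complete rational functions of degree three over finite fields, Des. Codes Cryptogr. {\bf 88} (2020), 867--886.

\bibitem{Hou2015} X. Hou, Permutation polynomials over finite fields -- a survey of recent advances, Finite Fields Appl. {\bf 32} (2015), 82--119.

\bibitem{Hou2019} X. Hou, On a class of permutation trinomials in characteristic 2, Cryptogr. Commun. {\bf 11} (2019), 1199--1210.

\bibitem{Hou2021} X. Hou, A power sum formula by Carlitz and its applications to permutation rational functions of finite fields, Cryptogr. Commun. {\bf 13} (2021), 681--694.

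\bibitem{LT} Y. Li, D. Tang, Explicit determination of a class of permutation rational functions in any characteristic, arXiv:2605.11528 (2026).

\bibitem{PL} Y.H. Park, J.B. Lee, Permutation polynomials and group permutation polynomials, Bull. Austral. Math. Soc. {\bf 63} (2001), 67--74.

\bibitem{TZLH} Z. Tu, X. Zeng, C. Li, T. Helleseth, A class of new permutation trinomials, Finite Fields Appl. {\bf 50} (2018), 178--195.

\bibitem{Zieve} M.E. Zieve, On some permutation polynomials over $\F_q$ of the form $x^rh(x^{(q-1)/d})$, Proc. Amer. Math. Soc. {\bf 137} (2009), 2209--2216.

\end{thebibliography}
\end{document}
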